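\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1.1in]{geometry}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

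\title[Massive Maxwell--Klein--Gordon equations]{A short proof of decay for the massive
Maxwell--Klein--Gordon equations with large Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, gauge independent proof of the theorem of Fang, Wang and Yang on the
massive Maxwell--Klein--Gordon system with a small scalar field and a large Maxwell field.
All of its pointwise and energy estimates are obtained, on both sides of the light cone.
A single bootstrap on a single foliation replaces the separate exterior, local and interior
arguments, and the loss in the decay of the scalar field is reduced to a small power of
$t-r$. The printed norm of the scalar data needs a correction. We show that the statement
fails without it, and that the weight used here is the least possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real $1$-form on $\R^{3+1}$, with metric $\bm=\mathrm{diag}(-1,1,1,1)$, and put
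$D=\p+iA$, $F=dA$ and $\Box_A=D^\mu D_\mu$. The massive Maxwell--Klein--Gordon system for
$A$ and a complex scalar field $\phi$ is
\begin{equation}\label{mkg}\tag{mMKG}
\p^\nu F_{\mu\nu}=J_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\qquad \Box_A\phi=\phi .
\end{equation}
We prescribe smooth data $E_i=F_{0i}$, $H_i={}^\star F_{0i}$, $\phi_0=\phi$,
$\phi_1=D_0\phi$ at $t=2$. They are \emph{admissible} if $\operatorname{div}H=0$ and
$\operatorname{div}E=\Im(\phi_0\overline{\phi_1})$. Their charge is
$q_0=\frac1{4\pi}\int\Im(\phi_0\overline{\phi_1})\,dx$.

Global regularity for data of any size goes back to Eardley and Moncrief \cite{EM}, whose
theorem says nothing about decay. In the massless case, decay was proved by Lindblad and
Sterbenz \cite{LS} for small data, by Yang \cite{Y} for a large Maxwell field, and by Yang
and Yu \cite{YY} for large data. A mass destroys the scaling symmetry on which those works
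rely. Psarelli \cite{P} used Klainerman's hyperboloids \cite{K} to treat small, essentially
compactly supported data, and Klainerman, Wang and Yang \cite{KWY} treated the exterior of
a light cone. Fang, Wang and Yang \cite{FWY} then proved decay in the whole spacetime, with
a Maxwell field of arbitrary size and only two commutations. Chen \cite{C} has built on
these results to find the asymptotics of small solutions. Our aim is to give a simpler
proof of the theorem of \cite{FWY}.

\subsection{The scheme of reduction}
Write $E=E^{df}+E^{cf}$, where $E^{cf}=\nabla\Delta^{-1}\Im(\phi_0\overline{\phi_1})$.
Let $\hat F$ be the free Maxwell field with data $(E^{df},H)$, and let $\tilde F=F-\hat F$.
Fix $1<\ga<2$. With $r=|x|$ and $\bar D$ the spatial covariant derivative, set
\begin{align}
\M_{\rm in}&=\sum_{l\le2}\int(1+r)^{\ga+2l}\big(|\nabla^lE^{df}|^2+|\nabla^lH|^2\big)\,dx,\nonumber\\
\E_{\rm in}&=\sum_{l\le2}\int(1+r)^{\ga+4}
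\big(|\bar D^{l+1}\phi_0|^2+|\bar D^l\phi_1|^2+|\bar D^l\phi_0|^2\big)\,dx.\label{data}
\end{align}

\begin{theorem}\label{main}
Let $M\ge1$ and $0<\delta\le\frac1{20}$. There is $\ve_0=\ve_0(M,\ga,\delta)\in(0,1]$ such
that smooth admissible data with $\M_{\rm in}\le M^2$ and $\E_{\rm in}\le\ve^2$,
$0<\ve\le\ve_0$, have a global smooth solution of \eqref{mkg}, unique up to gauge, with
\[
|\phi|\les\ve\,(t+r)^{-3/2}(t-r)^{\delta},\qquad
|\tilde F|\les\ve^2(t+r)^{-1}(t-r)^{-1}
\qquad\text{for }t-r\ge1,\ t\ge2.
\]
The solution satisfies all the estimates of Theorems \ref{ext} and \ref{int} below.
\end{theorem}

Implicit constants depend only on $M,\ga,\delta$. Theorems \ref{main}--\ref{int} correspond
to Theorems 1--3 of \cite{FWY}; we refer throughout to the arXiv version. The conclusions
here are slightly stronger. The factor $(t-r)^\delta$ replaces $(t^2-r^2)^{\delta/2}$, and
$\tilde F$ has size $\ve^2$ rather than $\ve$.

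\begin{remark}[The norm of the data]\label{norm}
In \cite{FWY} the weight in \eqref{data} is printed as $(1+r)^{\ga+2l}$. With that weight
the theorem is false, already for $F=0$. Moreover, the complete statement fails for every
exponent smaller than $\ga+4$. Both facts are proved in Appendix \ref{B}. The norm
\eqref{data} is the one that the argument of \cite{FWY} actually uses. That argument starts
from the initial energy of $D_\mu D_\nu\phi$ with the weight $(1+r)^{\ga+4}$, and this
energy controls $\E_{\rm in}$ because $\phi=\Box_A\phi$.
\end{remark}

Apart from standard Sobolev and elliptic estimates, we quote one result, to which
\cite{FWY} also refers for existence. By \cite{EM}, \emph{if the initial values of
$A,E,\phi_0,\phi_1$ lie in $H^k(\R^3)$ for every $k$ and satisfy the constraint, then
\eqref{mkg} has a unique global smooth solution with $A_0=0$.} Finite speed of propagation
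extends this to all smooth admissible data. Indeed, cut off $A,E,\phi_0,\phi_1$ outside a
large ball. The resulting defect $\varrho$ in the constraint is supported in an annulus. It
is removed by adding to $E$ the field $r^{-2}\omega\int_0^r\varrho(y\omega)y^2dy$,
$\omega=x/r$, which vanishes in the ball and lies in every $H^k$. It therefore remains to
prove a priori estimates for a smooth solution.

\subsection{Strategy of the proof}
The proof in \cite{FWY} runs one bootstrap on null cones in the exterior, a second near the
initial slice and a third on hyperboloids. They are joined by comparing null components on
the common cone. We need one bootstrap, for the following reasons.

(1) \emph{One foliation.} Cut each hyperboloid $t^2-r^2=\theta^2$ along $t-r=2$ and continue
it by its tangent cone. These surfaces foliate $\{t\ge2\}$, and the first of them is the
initial slice. On all of them a tangential derivative gains a factor $(t+r)^{-1}$ from the
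Poincar\'e generators. One Sobolev lemma then gives every pointwise bound needed to close
the argument.

(2) \emph{A weight in place of growing energies.} Commuting with a Lorentz generator creates
an error of size $(t+r)^{-1}|D\phi|$, which just fails to be integrable. We attach to each
Lorentz derivative a factor $\ka^{-1}$, equal to a small negative power of $t-r$ in the
interior. Weights that decrease in $t-r$ have a good sign in the energy identity, and this
one makes the error integrable. Critical decay of $F$ is then enough, whatever its size.
No improved decay of $\hat F$, and no induction on the commuting fields, is needed.

(3) \emph{One norm for $2$-forms.} A single timelike vector field is the multiplier for the
Maxwell field and also defines the norm in which it is measured. This norm is almost
Lorentz invariant, so no null component has to be differentiated along a boost.

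(4) \emph{A self-similar charge.} We subtract a smooth homogeneous field that equals the
Coulomb field for $r\ge t/2$. Its current is parallel to the scaling vector field, so its
leading term drops out of the energy identity.

\subsection{Remarks on the technicalities}
Several tools are borrowed. The sharp top order bound for $\tilde F$ rests on the
cancellation discovered in \cite{FWY}: the worst part of the commuted current is a gradient.
We build it into the energy tensor, by means of the Maxwell system with an added scalar
that is used in divergence cleaning \cite{Mu}. Our norm extends the one used on hyperboloids
in \cite{FWY}. LeFloch and Ma \cite{LM} introduced global foliations that join hyperboloids
to flat ends, and ours is an explicit variant with conical ends. Monotone weights in $t-r$
come from Alinhac \cite{A} and Lindblad and Rodnianski \cite{LR}; see \cite{CDLZ} for their
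use with large fields. Subtracting a Coulomb field follows \cite{LS}. The multipliers
$r^p(\p_t+\p_r)$ are those of Dafermos and Rodnianski \cite{DR}, applied to \eqref{mkg} in
\cite{KWY}. Here they enter only in Section \ref{sec5}, after the bootstrap is closed.

\section{Set-up and main results}

\subsection{Decomposition of tensor fields}
We work in $\{t\ge2\}$. Put $u=t-r$, $v=t+r$, $L=\p_t+\p_r$, $\Lb=\p_t-\p_r$ and
$S=t\p_t+r\p_r$. Let $e_1,e_2$ be an orthonormal frame of the spheres; a slash denotes the
part tangent to them. The null components of a $2$-form $G$ are
\[
\alpha_A=G(L,e_A),\quad \ab_A=G(\Lb,e_A),\quad \rho=\tfrac12G(\Lb,L),\quad \sigma=G(e_1,e_2).
\]
We write $|\cdot|$ for the Euclidean norm of Cartesian components.

The set $\mathbb P$ consists of the translations $\p_\mu$ and the Lorentz generators
$\Omega_{0i}=t\p_i+x_i\p_t$, $\Omega_{ij}=x_i\p_j-x_j\p_i$. The letter $\Omega$ always stands
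for a Lorentz generator. For a word $I=(Z_1,\dots,Z_k)$ in $\mathbb P$, put $|I|=k$,
$D^I=D_{Z_1}\cdots D_{Z_k}$ and $\Lie^I=\Lie_{Z_1}\cdots\Lie_{Z_k}$. Let $b_I$ and $n_I$ count
the Lorentz generators and the translations in $I$. All words have length at most $2$.

Define continuous functions by
\[
\begin{array}{c|cccc}
 & w&\eta&\ka&\theta\\ \hline
u\ge2& u&1&(w/2)^{\delta/2}&(vw)^{1/2}\\
u\le2& 4-u&w/2&w/2&2(v/w)^{1/2}
\end{array}
\qquad\quad s=(vw)^{1/2},\quad \la=(w/v)^{1/2}.
\]
Then $1\le\eta\le\ka\le w\le s\le v$, $|u|\le w$ and $0\le w-u\le4\eta$. Since $\la\le1$,
with $\la=w/\theta$ for $u\ge2$ and $\la=2/\theta$ for $u\le2$, we have
\begin{equation}\label{gain}
\la\ka^{-1/2}\les\theta^{-\delta/4}.
\end{equation}
The weights for the scalar field and for the Maxwell field are
\[
W=\eta^{2+\ga/2},\qquad W_I=W\ka^{-b_I},\qquad U_I=\eta^{n_I+(\ga-1)/2}.
\]
Each is a \emph{nonincreasing} function of $u$.

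In both regions $d\log\theta^2=dv/v+du/w$. Hence the level set $\Sigma_\theta$,
$\theta\ge2$, is a $C^1$ graph $t=T_\theta(r)$ of slope $\beta=(v-w)/(v+w)$. We have
$\Sigma_2=\{t=2\}$ and
\begin{equation}\label{vol}
1-\beta^2\approx\la^2,\qquad dx\,dt\approx w\,dx\,\frac{d\theta}\theta,\qquad
\theta+r\le v\le\theta+2r .
\end{equation}
We use $x$ as coordinates on $\Sigma_\theta$. The coordinate fields are
$\bp_i=\p_i+\beta\omega_i\p_t$, and $\bar D_i=D_{\bp_i}$. They satisfy
\begin{equation}\label{tan}
\tfrac{v+w}2\,\bp_i=\Omega_{0i}+\tfrac{w-u}2(\p_i-\omega_i\p_t),\qquad
v|\bp\log y|\les1\quad\text{for }y=v,w,\eta,\ka,
\end{equation}
the latter because $|\bp v|\le2$ and $|\bp u|=2w/(v+w)$.

The vector field
\[
N=S+(w-u)\p_t=\tfrac12\big((v+w-u)L+w\Lb\big)
\]
is Lipschitz and future timelike, of Lorentzian length $\approx s$. Let $\hat N$ be its
normalization and let $h=\bm+2\hat N^\flat\otimes\hat N^\flat$. This metric is Riemannian.
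The vectors $\la^{-1}L,\la\Lb,e_1,e_2$ are $h$-orthogonal, of length $\approx1$. So for
$1$-forms $\xi$ and $2$-forms $G$,
\begin{equation}\label{null}
|\xi|_h\approx\la^{-1}|\xi(L)|+\la|\xi(\Lb)|+|\slashed\xi|,\qquad
|G|_h\approx\la^{-1}|\alpha|+|\rho|+|\sigma|+\la|\ab|.
\end{equation}
Finally, put $\jb\xi=\sum_\Omega|\xi(\Omega)|+\eta|\xi|$.

\begin{lemma}\label{geo}
For $Z\in\mathbb P$, and almost everywhere on each leaf,
\begin{gather}
\la|G|\les|G|_h\les\la^{-1}|G|,\qquad |Z|_h\les v\ka^{b_Z-1},\label{g1}\\
v\big(|\xi(L)|+|\slashed\xi|\big)+s|\xi|_h\les\textstyle\sum_\Omega|\xi(\Omega)|+w|\xi|,\label{g2}\\
v|\xi(\bp_i)|\les\jb\xi,\qquad |G(\xi^\sharp,N)|\les|G|_h\jb\xi,\label{g3}\\
v\big|\bp|G|_h\big|\les|G|_h+\textstyle\sum_\Omega|\Lie_\Omega G|_h
+\eta\sum_\mu|\Lie_{\p_\mu}G|_h.\label{g4}
\end{gather}
\end{lemma}

\begin{proof}
We have $\omega^i\Omega_{0i}=\frac12(vL-u\Lb)$ and $e_A^i\Omega_{0i}=te_A$, while
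$\Omega_{ij}$ is tangent to the spheres. With \eqref{null} this gives \eqref{g2},
$|\Omega|_h\les v$ and $|\p_\mu|_h\les\la^{-1}=v/s$, hence also \eqref{g1}.

The first part of \eqref{g3} is \eqref{tan}. In the second, only the part of $\xi^\sharp$
orthogonal to $N$ contributes. The space $N^\perp$ has the orthogonal basis $e_1,e_2$,
$\omega^i\Omega_{0i}+(w-u)\p_r$, and the last vector has the same length as $N$. So this
part has norm $\les s^{-1}\jb\xi$, while $|N|_h\approx s$.

Since $[\Omega,S]=0$ and $|\Omega u|\le|u|$, we have $|[Z,N]|\les w^{b_Z}$. As $Z$ is
Killing,
\[
|\Lie_Zh|_h\les s^{-1}|[Z,N]|_h\les (s\la)^{-1}w^{b_Z}=w^{b_Z-1}.
\]
Thus $|Z|G|_h|\les|\Lie_ZG|_h+w^{b_Z-1}|G|_h$, and \eqref{g4} follows from \eqref{tan}.
\end{proof}

\subsection{The basic energy identities}
An \emph{achronal graph} is a surface $\Ss=\{t=T(x)\}$ with $T\ge2$ and $|\nabla T|\le1$.
Its normal $\bn=\p_t+\nabla T$ is future causal, and we integrate over $\Ss$ with the measure
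$dx$. Let $P$ be a Lipschitz $1$-form, and suppose $T=2$ on the boundary of a ball or
annulus $O\subset\R^3$. Integrating over $x\in O$,
\begin{equation}\label{div}
\int_\Ss P(\bn)+\iint_{2<t<T}\p^\mu P_\mu=\int_{t=2}P(\p_t).
\end{equation}
For a function $\chi(u)$ we have
\begin{equation}\label{mono}
\p^\mu(\chi P_\mu)=\chi\,\p^\mu P_\mu-\chi'P(L).
\end{equation}
The energy-momentum tensors of a scalar field $f$ and a real $2$-form $G$ are
\begin{align*}
\T[f](X,Y)&=\Re(D_Xf\,\overline{D_Yf})-\tfrac12\bm(X,Y)(D^\mu f\,\overline{D_\mu f}+|f|^2),\\
\T[G](X,Y)&=\bm(\iota_XG,\iota_YG)-\tfrac14\bm(X,Y)G_{\mu\nu}G^{\mu\nu}.
\end{align*}
The first satisfies
\begin{gather}
\p^\mu\T[f]_{\mu0}=\Re\big((\Box_A-1)f\;\overline{D_0f}\big)
+F_{0\mu}\Im(f\,\overline{D^\mu f}),\label{divf}\\
2\T[f](\p_t,\bn)=(1-|\nabla T|^2)|D_0f|^2+\textstyle\sum_i|D_if+\p_iT\,D_0f|^2+|f|^2.\label{flux}
\end{gather}
The second is trace free, and takes the values $|\alpha|^2$, $\rho^2+\sigma^2$, $|\ab|^2$
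on $(L,L)$, $(L,\Lb)$, $(\Lb,\Lb)$. On a leaf $\bn=(vL+w\Lb)/(v+w)$, so that
\begin{equation}\label{leaf}
\T[f](\p_t,\bn)\approx\la^2|Df|^2+|\bar Df|^2+|f|^2,\qquad
\T[G](N,\bn)\approx w|G|_h^2\qquad\text{on }\Sigma_\theta.
\end{equation}

The next lemma removes any gradient from the Maxwell current.

\begin{lemma}\label{Plem}
Let $dG=0$ and $\p^\nu G_{\mu\nu}=\p_\mu\psi+R_\mu$. Put
$\PP=\T[G]-\psi G-\frac12\psi^2\bm$. Then
\begin{equation}\label{divP}
\p^\mu\PP_{\mu\nu}=G_{\mu\nu}R^\mu+\psi R_\nu .
\end{equation}
For future causal $X,Y$,
\begin{equation}\label{dec}
\PP(X,Y)\ge0,\qquad \T[G](X,Y)\le2\PP(X,Y)+\psi^2|\bm(X,Y)|.
\end{equation}
If $U(u)>0$ is nonincreasing and locally Lipschitz, then
\begin{equation}\label{divN}
\p^\mu(U^2\PP_{\mu\nu}N^\nu)\ge-CU^2\big(|G|_h\jb R+w|\psi|\jb R+\psi^2\big).
\end{equation}
\end{lemma}

\begin{proof}
With $j=d\psi+R$ we have $\p^\mu\T[G]_{\mu\nu}=G_{\mu\nu}j^\mu$ and
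$\p^\mu G_{\mu\nu}=-j_\nu$. This gives \eqref{divP}. By bilinearity it suffices to prove
\eqref{dec} for null $X,Y$. After a Lorentz transformation and a rescaling, the pair is
$(L,L)$ or $(L,\Lb)$, and
\begin{equation}\label{Pnull}
\PP(L,L)=|\alpha|^2,\quad \PP(L,\Lb)=(\rho+\psi)^2+\sigma^2,\quad
\PP(\Lb,L)=(\rho-\psi)^2+\sigma^2 .
\end{equation}
The functions $U$ and $w-u$ are nonincreasing in $u$. By \eqref{mono} and \eqref{dec}, their
derivatives contribute nonnegative terms to \eqref{divN}. What remains is $U^2$ times
$\operatorname{tr}\PP+G(R^\sharp,N)+\psi R(N)$. Here $\operatorname{tr}\PP=-2\psi^2$. Now use
\eqref{g3}, and $|R(N)|\les s|R|_h\les w\jb R$ from \eqref{g2}.
\end{proof}

\subsection{Main results}
Fix a smooth function $\zeta$ that equals $0$ on $[0,\frac14]$ and $1$ on
$[\frac12,\infty)$. Put
\[
F^c=q_0\,\zeta(r/t)\,r^{-2}dt\wedge dr,\qquad \check F=\tilde F-F^c .
\]
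For $u\le1$ we have $r\ge t/2$, so there $\check F$ is the chargeless part of $\tilde F$ as
defined in \cite{FWY}. Both theorems below assume the hypotheses of Theorem \ref{main}.

\begin{theorem}\label{ext}
The following estimates hold in the exterior region $\{u\le1\}$, where $w=4-u$.

\emph{(1)} Pointwise,
\begin{gather*}
|\phi|^2\les\ve^2r^{-3}w^{-\ga},\qquad
r^2|\sD\phi|^2+r^2|D_L\phi|^2+w^2|D_{\Lb}\phi|^2\les\ve^2r^{-\frac52+\delta}w^{\frac12-\ga},\\
|\check\alpha|^2+\check\rho^2+\check\sigma^2\les\ve^4r^{-2-\ga}w^{-1},\qquad
|\check\ab|^2\les\ve^4r^{-2}w^{-1-\ga}.
\end{gather*}

\emph{(2)} Let $u_1\le1$ and $v_1>w_1:=4-u_1$. Let $C$ and $\underline C$ be the parts of the
boundary of $\mathcal R=\{t\ge2,\ u\le u_1,\ v\le v_1\}$ on $u=u_1$ and on $v=v_1$. For
$|I|\le2$, let $f=D^I\phi$, and let $\alpha,\ab,\rho,\sigma$ be the components of
$\Lie^I\check F$. With $k=|\sD f|^2+|f|^2+\rho^2+\sigma^2$,
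\begin{align}
\int_C\big(|D_Lf|^2+|\alpha|^2+k\big)+\int_{\underline C}\big(|D_{\Lb}f|^2+|\ab|^2+k\big)
&\les\ve^2w_1^{-\ga-2n_I},\label{e1}\\
\int_Cr|D_Lf|^2+\int_{\underline C}r\big(|\sD f|^2+|f|^2\big)
&\les\ve^2w_1^{1-\ga-2n_I},\label{e2}\\
\int_Cr^\ga|\alpha|^2+\int_{\underline C}r^\ga(\rho^2+\sigma^2)
+\iint_{\mathcal R}r^{\ga-1}\big(|\alpha|^2+\rho^2+\sigma^2\big)
&\les\ve^4w_1^{-2n_I}.\label{e3}
\end{align}
\end{theorem}

\begin{theorem}\label{int}
The following estimates hold in the interior region $\{u\ge1\}$.

\emph{(1)} Pointwise,
\begin{gather*}
v^{\frac32}\big(|\phi|+|D_L\phi|+|\sD\phi|\big)+vu^{\frac12}|D_{\Lb}\phi|\les\ve u^\delta,\\
v^2|\tilde\alpha|+v^{\frac32}u^{\frac12}\big(|\tilde\rho|+|\tilde\sigma|\big)
+vu|\tilde\ab|\les\ve^2 .
\end{gather*}

\emph{(2)} On the hyperboloids $\Hh_\tau=\{uv=\tau^2,\ u\ge1,\ t\ge2\}$, for $|I|\le2$,
\[
\int_{\Hh_\tau}\T[D^I\phi](\p_t,\bn)\les\ve^2\tau^{\delta|I|},\qquad
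\int_{\Hh_\tau}\T[\Lie^I\tilde F](S,\bn)\les\ve^4 .
\]
\end{theorem}

Note that $\bn\,dx$ is the unit normal times the induced volume, so these are the energies
of \cite{FWY}.

\begin{remark}
The interior region of \cite{FWY} also contains the compact set $\{uv\ge3,\ r<t\le2\}$.
Section \ref{sec4} bounds $\phi,D\phi,\tilde F$ pointwise, and bounds the fluxes through
\emph{all} achronal graphs. Applied to the reflection of the solution in $t=2$, it covers
this set too, since on a compact set all weights are comparable to $1$.
\end{remark}

\section{Preliminary results}

\subsection{The charge and the initial energies}

\begin{lemma}\label{charge}
The form $F^c$ is closed. Its current $J^c_\mu=\p^\nu F^c_{\mu\nu}$ is supported in
$r\le t/2$, and
\[
|\Lie^IF^c|_h\les|q_0|v^{-2},\qquad \jb{\Lie^IJ^c}\les|q_0|v^{-3}.
\]
\end{lemma}

\begin{proof}
Direct computation gives $dF^c=0$ and $J^c=q_0(rt)^{-2}\zeta'(r/t)(t\,dt-r\,dr)$. The
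Cartesian components of $F^c$ are smooth on $\{t\ge0\}\setminus\{0\}$ and homogeneous of
degree $-2$. Hence $|\Lie^IF^c|\les|q_0|v^{-2-n_I}$ and $|\Lie^IJ^c|\les|q_0|v^{-3-n_I}$.
Also $\eta\approx1$ on the support of $J^c$. With \eqref{g1}, this settles the case
$n_I\ge1$.

Let $n_I=0$. The form $t\,dt-r\,dr$ is Lorentz invariant and annihilates each $\Omega$.
So $\Lie^IJ^c(\Omega)=0$, which gives the second bound. On the cone $u=0$, the condition
$\alpha[G]=0$ says that $\iota_SG$ annihilates the tangent space of the cone. This
condition is Lorentz invariant. It holds for $F^c$, and therefore for $\Lie^IF^c$.
By smoothness and homogeneity, $|\alpha[\Lie^IF^c]|\les|q_0||u|v^{-3}$. Now use \eqref{null}.
\end{proof}

\begin{prop}\label{init}
We have $|q_0|\les\ve^2$, and at $t=2$,
\[
\int W_I^2\big(|DD^I\phi|^2+|D^I\phi|^2\big)\les\ve^2,\quad
\int U_I^2v|\Lie^I\hat F|^2\les1,\quad
\int U_I^2v|\Lie^I\check F|^2\les\ve^4 .
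\]
\end{prop}

\begin{proof}
At $t=2$ we have $v=w=2\eta=2\ka=2+r$. Let $p=2+\ga/2$, and let $\|\cdot\|$ be the norm of
$L^2(\R^3)$. Sobolev embedding and $|\nabla|f||\le|\bar Df|$ give
$v^p(|\phi|+|D\phi|)\les\ve$. Hence $|J|\les\ve^2v^{-5}$ and $|q_0|\les\ve^2$.

The magnetic part of $\check F$ vanishes. Its electric part is
$\check E=\nabla\Delta^{-1}\varrho$, where $\varrho=J_0-J^c_0$ has mean zero and
$|\varrho|\les\ve^2v^{-5}$. Subtracting the value of the Newtonian kernel at the origin
gives $|\check E|\les\ve^2v^{-3}$. Interior elliptic estimates on the unit ball and on dyadic
shells then yield
\[
\sum_{l\le2}\|v^{\ga/2+l}\nabla^l\check E\|
\les\|v^{\ga/2}\check E\|+\|v^p\varrho\|+\|v^p\nabla\varrho\|\les\ve^2 .
\]
In particular $F$ is bounded, and $\|\p F\|\les1$ by the Maxwell equations.

In a spacetime derivative $D^j\phi$ with $j\le3$, commute the factors and use
$D_0^2\phi=\bar D^i\bar D_i\phi-\phi$ to leave at most one time derivative. The errors are
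$O(|F||D\phi|+|F||\phi|+|\p F||\phi|)$. Therefore $\|v^pD^j\phi\|\les\ve$, and so
$\|v^p\p J\|\les\ve^2$. The Maxwell equations now bound $\|v^{\ga/2+l}\p^lG\|$, $l\le2$, by
$C\ve^2$ for $G=\check F$ and by $CM$ for $G=\hat F$. To conclude, use
\[
|DD^I\phi|+|D^I\phi|\les v^{b_I}\sum_{j\le3}|D^j\phi|,\qquad
|\Lie^IG|\les\sum_{l\le2}v^{l-n_I}|\p^lG| .\qedhere
\]
\end{proof}

\subsection{Sobolev inequalities}
To keep all integrals finite, fix $\theta_*>2$ and $V\ge4\theta_*$. For
$2\le\theta\le\theta_*$ put
\[
\D_\theta=\{2\le t\le\min(T_\theta(r),V-r)\}.
\]
We write $\|\cdot\|_p$ for the $L^p(dx)$ norm on $\Sigma_\theta\cap\{v\le V\}$. No constant
will depend on $\theta_*$ or $V$.

\begin{lemma}\label{sob}
Let $f_0,f_1,f_2\ge0$ be Lipschitz functions on $\Sigma_\theta\cap\{v\le V\}$ with
$f_k+v|\bp f_k|\les f_{k+1}$ for $k=0,1$. Then
\[
\|vf_1\|_6+\|v^{3/2}f_0\|_\infty\les\|f_2\|_2,\qquad
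\|vf_1\|_\infty\les\|f_2\|_2+\|f_2\|_6 .
\]
Moreover, every Lipschitz $f$ satisfies $\|f\|_6\les\|\bp f\|_2+\|v^{-1}f\|_2$.
\end{lemma}

\begin{proof}
By \eqref{vol}, the truncated leaf is a ball in $x$ of radius between $3V/8$ and $V$, and
$v\le V$ on it. The last claim is thus Sobolev's inequality on a ball. Applied to $vf_1$,
it bounds $\|vf_1\|_6$. For $\ell\le v(x)/4$, intersect the ball with $B(x,\ell)$. The
intersection is convex, it contains a ball of radius $\ell/2$, and $v\approx v(x)$ on it.
On this set Morrey's inequality reads
\[
|f(x)|\les\ell^{-1/2}\|f\|_{L^6}+\ell^{1/2}\|\bp f\|_{L^6}.
\]
Take $f=vf_0$ with $\ell=v(x)/4$, and then $f=vf_1$ with $\ell=\frac12$.
\end{proof}

\section{Proof of Theorem \ref{int}}\label{sec4}

Until the last step, the estimates of this section hold on both sides of the light cone.

\subsection{Bootstrap assumptions}
On the truncated leaves, define
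\begin{gather*}
\E(\theta)=\sum_{|I|\le2}\big\|W_I\big(\la|DD^I\phi|+|\bar DD^I\phi|+|D^I\phi|\big)\big\|_2^2,\\
\M[G](\theta)=\sum_{|I|\le2}\big\|U_Iw^{1/2}|\Lie^IG|_h\big\|_2^2 .
\end{gather*}
These functions are continuous in $\theta$. By Proposition \ref{init}, $\E(2)\les\ve^2$ and
$\M[\check F](2)\les\ve^4$. We assume, for some $\theta_1\le\theta_*$, that
\begin{equation}\label{BA}
\E(\theta)\le1,\qquad \M[\check F](\theta)\le1\qquad\text{for }2\le\theta\le\theta_1,
\end{equation}
and we work in $\D_{\theta_1}$.

\subsection{Pointwise decay for the Maxwell field}
Apply Lemma \ref{Plem} to $\Lie^I\hat F$, with $\psi=0$, $R=0$ and $U=U_I$. Then
\eqref{div} on $\D_\theta$, \eqref{leaf} and Proposition \ref{init} give
$\M[\hat F]\les1$. For any $G$, the functions
$f_k=w^{1/2}\sum_{|I|\le k}U_I|\Lie^IG|_h$ satisfy the hypothesis of Lemma \ref{sob}, by
\eqref{g4} and \eqref{tan}. Hence
\begin{equation}\label{Gsob}
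\sum_{|I|\le1}\big\|vw^{1/2}|\Lie^IG|_h\big\|_6
+\big\|vs\,\eta^{(\ga-1)/2}|G|_h\big\|_\infty\les\M[G]^{1/2}.
\end{equation}
Put $B=\sum_{|I|\le1}|\Lie^I(\hat F+\check F)|_h$. By Lemma \ref{charge}, \eqref{g1} and
\eqref{BA}, the full field $F=\hat F+\check F+F^c$ satisfies
\begin{equation}\label{F}
|F|_h\les\frac1{vs},\quad |F|\les\frac1{vw},\quad |\Lie_ZF|_h\les B+v^{-2},\quad
\|B\|_2+\|vw^{1/2}B\|_6\les1 .
\end{equation}
Nothing else about $F$ will be used in the estimates for $\phi$.

\subsection{Pointwise decay of the scalar field}
Put $\Phi_k=\sum_{|I|\le k}\ka^{-b_I}|D^I\phi|$. For $|I|\le1$, the definition and
\eqref{g2} give
\begin{equation}\label{Dphi}
\jb{DD^I\phi}\les\ka^{b_I+1}\Phi_{|I|+1},\qquad |DD^I\phi|_h\les\la\ka^{b_I}\Phi_{|I|+1}.
\end{equation}

\begin{prop}\label{ptw}
On each truncated leaf,
\begin{gather}
\|W\Phi_2\|_2+\|\bp(W\Phi_2)\|_2+\|W\Phi_2\|_6+\|v\ka^{-1}W\Phi_1\|_6\les\E^{1/2},\label{p1}\\
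|\phi|+\la|D\phi|\les\E^{1/2}\frac{\ka^2}{v^{3/2}W},\qquad
\Phi_1+\frac{v^2}{\ka^2}|F|_h|\phi|\les\E^{1/2}\frac{\ka}{vW}.\label{p2}
\end{gather}
\end{prop}

\begin{proof}
The first three terms in \eqref{p1} are bounded by $|\bp|f||\le|\bar Df|$, \eqref{tan} and
the last claim of Lemma \ref{sob}. By \eqref{g3} and \eqref{Dphi}, that lemma applies to
$f_k=W\ka^{k-2}\Phi_k$. This gives the rest of \eqref{p1} and the pointwise bounds for
$\phi$ and $\Phi_1$. The bound for the term with $F$ follows from \eqref{F} and
$s\ge v^{1/2}$.

Next, $D_\Omega D_\mu f=D_\mu D_\Omega f+D_{[\Omega,\p_\mu]}f+iF(\Omega,\p_\mu)f$, and
$|F(\Omega,\p_\mu)|\les1$ by \eqref{F}. So Lemma \ref{sob} also applies to
\[
f_k=\la W\ka^{k-2}\sum_{|I|\le k}\ka^{-b_I}\big(|DD^I\phi|+|D^I\phi|\big),
\]
for which $\|f_2\|_2\les\E^{1/2}$. This bounds $\la|D\phi|$.
\end{proof}

\subsection{Boundedness of the energies}
Given an achronal graph $\Ss=\{t=T(x)\}$, we use \eqref{div} with $T$ replaced by
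$\min(T,T_\theta,V-r)$ and with $O=\{r<V-2\}$. The top boundary is then an achronal graph
that lies in $\D_\theta$ and contains $\Ss\cap\D_\theta$.

\subsubsection{Energy estimates for the scalar field}

\begin{prop}\label{scal}
Assume \eqref{BA}, and put $g_I=|(\Box_A-1)D^I\phi|+|F||D^I\phi|$. For $\theta\le\theta_1$ we
have $\E(\theta)\les\ve^2$ and $\|sW_Ig_I\|_2\les\ve\theta^{-\delta/4}$. For every achronal
graph $\Ss$,
\begin{equation}\label{sflux}
\int_{\Ss\cap\D_\theta}W_I^2\,\T[D^I\phi](\p_t,\bn)
+\iint_{\D_\theta}|(W_I^2)'|\,\T[D^I\phi](\p_t,L)\les\ve^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{g}
\ka^{-b_I}g_I\les\frac{\Phi_2}{v\ka}+\frac s\ka B\,\Phi_1 .
\end{equation}
The term $|F||D^I\phi|$ is covered by \eqref{F}. For the other term use \eqref{A1} and
\eqref{A2}. Apart from $F_{X\mu}F^\mu{}_Y\phi$, they consist of terms $Q(G,f,Z)$ with
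\[
G=\Lie^{I_1}F,\quad f=D^{I_2}\phi,\quad |I_1|+|I_2|\le1,\quad b_{I_1}+b_{I_2}+b_Z\le b_I .
\]
Note that $\p Z=0$ unless $b_Z=1$, and that $\la^{-1}\le s$. By \eqref{g1} and \eqref{Dphi},
the first two terms of $Q(G,f,Z)$ are
\[
\les|Z|_h|G|_h|Df|_h+|\p Z|\la^{-1}|G|_h|f|\les\ka^{b_I}\,\frac s\ka\,|G|_h\Phi_{|I_2|+1}.
\]
By \eqref{F}, this is acceptable for \eqref{g}. The third term of $Q$ has modulus
$|(\Lie^{I_1}J)(Z)||f|$. By \eqref{A3}, \eqref{g1} and \eqref{p2}, it is $\ka^{b_I}$ times a
quantity
\[
\les|\phi|\Big(\Phi_1+\frac{v^2}{\ka^2}|F|_h|\phi|\Big)\Phi_2
\les\frac{\ka^3}{v^{5/2}W^2}\Phi_2\le\frac{\Phi_2}{v\ka},
\]
since $\ka^4\le vW^2$. Finally,
$\ka^{-b_I}|F_{X\mu}F^\mu{}_Y|\les(v/\ka)^2|F|_h^2\les(s\ka)^{-2}\le(v\ka)^{-1}$.
This proves \eqref{g}.

\emph{Step 2.} Multiply \eqref{g} by $sW$ and use H\"older's inequality:
\[
\|sW_Ig_I\|_2\les\|\la\ka^{-1}W\Phi_2\|_2
+\|vw^{1/2}B\|_6\,\big\|\la\ka^{-1/2}(v/\ka)^{1/2}W\Phi_1\big\|_3 .
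\]
Moreover $\|(v/\ka)^{1/2}W\Phi_1\|_3^2\le\|W\Phi_1\|_2\|v\ka^{-1}W\Phi_1\|_6$. Thus
\eqref{gain}, \eqref{F} and \eqref{p1} give
\[
\|sW_Ig_I\|_2\les\theta^{-\delta/4}\E(\theta)^{1/2}.
\]
Apply \eqref{div} and \eqref{mono} to $P=W_I^2\T[D^I\phi](\cdot,\p_t)$. By Proposition
\ref{init}, \eqref{divf}, \eqref{vol} and $w=s\la$, the left side of \eqref{sflux} is
\[
\les\ve^2+\int_2^\theta\|sW_Ig_I\|_2\,\big\|\la W_I|DD^I\phi|\big\|_2\frac{d\vartheta}\vartheta
\les\ve^2+\int_2^\theta\vartheta^{-1-\delta/4}\E(\vartheta)\,d\vartheta .
\]
Take $\Ss=\Sigma_\theta$, sum over $I$, and use \eqref{leaf} and Gronwall's inequality. This
gives $\E\les\ve^2$, and the other claims follow.
\end{proof}

\subsubsection{Energy estimates for the Maxwell field}
The form $G=\Lie^I\check F$ satisfies the equations of Lemma \ref{Plem} with
\[
\psi_I=\Im(\phi\,\overline{D^I\phi}),\qquad R_I=\Lie^I(J-J^c)-d\psi_I .
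\]

\begin{prop}\label{max}
Assume \eqref{BA}. The function $\Theta=\ve^{-1}W\Phi_2+B+v^{-2}$ satisfies
$\|\Theta\|_2\les1$, and
\begin{equation}\label{R}
U_I|\psi_I|\les\ve v^{-11/8}W\Phi_2\le\ve^2v^{-11/8}\Theta,\qquad
U_I\jb{R_I}\les\ve^2v^{-7/8}\Theta .
\end{equation}
For $\theta\le\theta_1$ and every achronal graph $\Ss$,
\begin{equation}\label{mflux}
\M[\check F](\theta)+\int_{\Ss\cap\D_\theta}U_I^2\,\T[\Lie^I\check F](N,\bn)\les\ve^4 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} The bound for $\Theta$ follows from \eqref{F}, \eqref{p1} and Proposition
\ref{scal}. Expand $\Lie^IJ$ by \eqref{A3}. The only term that can contain three derivatives
of $\phi$ is
\[
\Im(\phi\,\overline{DD^I\phi})=d\psi_I-\Im(D\phi\,\overline{D^I\phi}).
\]
This is the cancellation of \cite{FWY}. For $Z\in\mathbb P$ we obtain from \eqref{g1},
\eqref{F} and \eqref{p2}
\begin{align*}
\ka^{-b_I-b_Z}|(\Lie^IJ-d\psi_I)(Z)|
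&\les\Phi_1\Phi_2+\frac{v^2}{\ka^2}\Big(|F|_h|\phi|\Phi_1+(B+v^{-2})|\phi|^2\Big)\\
&\les\ve^2\frac{\ka^2}{vW^2}\Theta .
\end{align*}
Hence $\jb{\Lie^IJ-d\psi_I}\les\ve^2\ka^{b_I+3}v^{-1}W^{-2}\Theta$. Similarly,
$|\psi_I|\les\ve\ka^{b_I+2}v^{-3/2}W^{-1}\Phi_2$. Now
\[
U_I\ka^{b_I+3}W^{-2}\le\eta^{(\ga-1)/2}\ka^5W^{-2}\le v^{1/8},
\]
because the middle expression equals $\eta^{(1-\ga)/2}$ for $u\le2$ and $(w/2)^{5\delta/2}$
for $u\ge2$. On the support of $J^c$ we have $U_I\approx1$, so Lemma \ref{charge} completes
the proof of \eqref{R}.

\emph{Step 2.} Apply \eqref{div} to $P=U_I^2\PP(\cdot,N)$. On every achronal graph in
$\D_\theta$, including the initial slice, \eqref{R}, \eqref{flux} and \eqref{sflux} give
\[
\int U_I^2\psi_I^2|\bm(N,\bn)|\les\ve^2\int W^2\Phi_2^2\les\ve^4 .
\]
So the initial flux is $O(\ve^4)$, and by \eqref{dec} we may pass from $\PP$ to $\T[G]$ on
the top boundary. By \eqref{divN}, \eqref{vol}, \eqref{R} and $v\ge\max(w,\theta)$,
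\[
\int_{\Ss\cap\D_\theta}U_I^2\T[G](N,\bn)\les\ve^4+\int_2^\theta
\Big(\ve^2\vartheta^{-3/8}\M[\check F](\vartheta)^{1/2}+\ve^4\vartheta^{-1/4}\Big)
\frac{d\vartheta}\vartheta .
\]
Take $\Ss=\Sigma_\theta$ and sum over $I$. Since $\ve^2\M^{1/2}\le\ve^4+\M$, Gronwall's
inequality gives $\M[\check F]\les\ve^4$. Then \eqref{mflux} follows for every $\Ss$.
\end{proof}

\subsection{Improving the bootstrap assumptions}
If $\ve_0$ is small, Propositions \ref{scal} and \ref{max} improve the bounds in \eqref{BA}
to $\frac12$. By continuity, \eqref{BA} holds with $\theta_1=\theta_*$. Let $V\to\infty$,
and then $\theta_*\to\infty$. All estimates of this section now hold in the whole of
$\{t\ge2\}$, on complete leaves and graphs, with $\E\les\ve^2$. In particular, by \eqref{Gsob},
\begin{equation}\label{Fc}
|\check F|_h\les\ve^2v^{-3/2}w^{-1/2}\eta^{(1-\ga)/2}.
\end{equation}

For $u\ge1$ we have $w\approx u$, $\eta\approx1$ and $\ka^2\les u^\delta$. The bounds for
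$\phi$ and $D_{\Lb}\phi$ in Theorem \ref{int}(1) are \eqref{p2}. By \eqref{g2} and \eqref{p2},
\[
|D_L\phi|+|\sD\phi|\les v^{-1}(\ka\Phi_1+w|D\phi|)\les\ve\ka^2v^{-3/2}.
\]
The bounds for $\tilde F=\check F+F^c$ follow from \eqref{Fc}, Lemma \ref{charge} and
\eqref{null}.

On $\Hh_\tau$ we have $u\le\tau$, so $W_I^{-2}\les\tau^{\delta|I|}$. Thus \eqref{sflux} gives
the first bound in Theorem \ref{int}(2). Since $N-S$ is future causal or zero, \eqref{mflux}
gives the second with $\check F$ in place of $\tilde F$. Finally, $\bn=S/t$ and
$u\le\tau^2/t$ on $\Hh_\tau$, so
\[
\int_{\Hh_\tau}\T[\Lie^IF^c](S,\bn)\les\int_{\Hh_\tau}u|\Lie^IF^c|_h^2
\les\ve^4\int_{\R^3}\frac{\tau^2\,dx}{(\tau+r)^5}\les\ve^4 .
\]
This proves Theorem \ref{int}, and with it the bounds displayed in Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{ext}}\label{sec5}

Throughout this section $u\le1$. Thus $r\ge1$, $r\approx v$ and $\eta=\ka=w/2$. We write
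$n=n_I$, $f=D^I\phi$ and $G=\Lie^I\check F$.

Since $b_I+n\le2$, we have $W_I^2\ge\eta^{\ga+2n}$. Since $N-w\p_t=rL$, we have
$U_I^2\T[G](N,\bn)\ge\eta^{\ga+2n}\T[G](\p_t,\bn)$. So \eqref{e1} is a special case of
\eqref{sflux} and \eqref{mflux}. The pointwise bound for $\phi$ is \eqref{p2}. The bounds for
$\check\alpha$ and $\check\ab$ follow from \eqref{Fc} and \eqref{null}, because
$v^{-4}w^{1-\ga}\le v^{-2-\ga}w^{-1}$. The remaining estimates need one more multiplier for
each field, and no further bootstrap.

\subsection{Weighted estimates for the Maxwell field}
Let $\psi=\psi_I$ and $R=R_I$. The tensor $r\,\p^\mu L^\nu$ is the inverse metric of the
spheres, and the trace of $\PP$ on the spheres is $\rho^2+\sigma^2-\psi^2$. By \eqref{divP}
and \eqref{Pnull},
\begin{align*}
\p^\mu(r^\ga\PP_{\mu\nu}L^\nu)={}&r^{\ga-1}\Big(\tfrac\ga2|\alpha|^2
+(1-\tfrac\ga2)(\rho^2+\sigma^2)+\ga\rho\psi-(1+\tfrac\ga2)\psi^2\Big)\\
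&+r^\ga\big(G(R^\sharp,L)+\psi R(L)\big).
\end{align*}
We have $|G(R^\sharp,L)|\le|\rho||R(L)|+|\alpha||\slashed R|$. By \eqref{g2}, the last line
is therefore $O(r^{\ga-1}(|\alpha|+|\rho|+|\psi|)\jb R)$. As $\ga<2$, there is $c>0$ such that
\[
\p^\mu(r^\ga\PP_{\mu\nu}L^\nu)\ge c\,r^{\ga-1}(|\alpha|^2+\rho^2+\sigma^2)
-Cr^{\ga-1}(\psi^2+\jb R^2).
\]
By \eqref{R} and \eqref{vol},
\[
\iint_{u\le1}\eta^{2n}r^{\ga-1}(\psi^2+\jb R^2)
\les\ve^4\int_2^\infty\!\!\int_{\Sigma_\theta}w^{2-\ga}v^{\ga-11/4}\Theta^2\,dx\,
\frac{d\theta}\theta\les\ve^4 .
\]
Also $\eta^{2n}r^\ga\psi^2\les\ve^2W^2\Phi_2^2$, whose integral over any achronal graph is
$O(\ve^4)$. Apply \eqref{div} to $\eta^{2n}r^\ga\PP(\cdot,L)$, below the graph of
$\min(T,r+1,V-r)$ over $1<r<V-2$, and let $V\to\infty$. By \eqref{mono}, \eqref{dec} and
Proposition \ref{init}, every achronal graph $\Ss$ satisfies
\begin{equation}\label{rp}
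\int_{\Ss\cap\{u\le1\}}\eta^{2n}r^\ga\,\T[G](L,\bn)
+\iint_{u\le1}\eta^{2n}r^{\ga-1}(|\alpha|^2+\rho^2+\sigma^2)\les\ve^4 ,
\end{equation}
where the spacetime term comes from the choice $T=r+1$. This contains \eqref{e3}.

On a slice of constant $t$, \eqref{rp} bounds $\int\eta^{2n}r^\ga(\rho^2+\sigma^2)\,dx$. The
components $\rho$ and $\sigma$ commute with the rotations. The null frame is parallel along
$\p_r$, so $\p_r\rho[G]=\omega^i\rho[\Lie_{\p_i}G]$, and likewise for $\sigma$. Rescale the
shell $[r,r+w]\times\mathbb S^2$ to $[0,1]\times\mathbb S^2$ and use $H^2\subset L^\infty$
there. This gives $\check\rho^2+\check\sigma^2\les\ve^4r^{-2-\ga}w^{-1}$.

\subsection{Weighted estimates for the scalar field}
The function $\varphi=rf$ satisfies
\[
D_{\Lb}D_L\varphi-\sD^2\varphi+\varphi=i\rho[F]\varphi-r(\Box_A-1)f=O(rg_I).
\]
Multiply by $2r\overline{D_L\varphi}$, take the real part, and integrate by parts on the unit
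sphere. Commuting $D_L$ with $r\sD$ costs $O(r|\alpha[F]||\varphi||\sD\varphi|)$, and
$r|\alpha[F]|\les1$ by \eqref{F} and \eqref{null}. We obtain
\[
\int_{\mathbb S^2}\Lb\big(r|D_L\varphi|^2\big)+L\big(r|\sD\varphi|^2+r|\varphi|^2\big)
\le C\int_{\mathbb S^2}r^2g_I|D_L\varphi|+|\sD\varphi|^2+|\varphi|^2 .
\]
Multiply by $\chi=\eta^{\ga+2n-1}$ and integrate over $\mathcal R$ with respect to $dr\,dt$.
We have $L\chi=0$ and $-\Lb\chi\approx\chi/w$, because $\ga>1$. So the left side yields the
positive term $\iint\chi w^{-1}r|D_L\varphi|^2$. By Cauchy--Schwarz it absorbs the first term
on the right, at the cost of
\[
\iint\chi wr\,g_I^2\,dx\,dt\les\int_2^\infty\|sW_Ig_I\|_2^2\,\frac{d\theta}\theta\les\ve^2 .
\]
The other two terms give $\iint\chi(|\sD f|^2+|f|^2)\,dx\,dt$. This is $O(\ve^2)$ by
\eqref{sflux}, as $\chi\les|(W_I^2)'|$. The initial terms are $O(\ve^2)$ by Proposition
\ref{init}. Therefore
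\begin{equation}\label{rL}
\int_Cr^{-1}|D_L\varphi|^2+\int_{\underline C}r\big(|\sD f|^2+|f|^2\big)
\les\ve^2w_1^{1-\ga-2n}.
\end{equation}
Since $rD_Lf=D_L\varphi-f$, this and \eqref{e1} give \eqref{e2}.

It remains to bound $D\phi$ pointwise. Fix a sphere of constant $t$ and $r$. Use the
one-dimensional trace inequality for $\varphi$ along the outgoing cone through it, between
the radii $r$ and $2r$. With \eqref{e1} and \eqref{rL}, this gives
\[
\|w^nf\|_{L^2(\mathbb S^2)}^2\les\ve^2r^{-2}w^{-\ga}\big(r^{-1}+(w/r)^{1/2}\big)
\les\ve^2r^{-5/2}w^{1/2-\ga}.
\]
On the leaf through the same sphere, radial integration gives
$\int_{|x|=r}y^4\le4\|y\|_6^3\|\bp y\|_2$ for $y=W\Phi_2$. By \eqref{p1},
\[
\|w^nf\|_{L^4(\mathbb S^2)}^2\les\ve^2r^{-1}w^{-\ga}.
\]
Interpolating, $\|w^nf\|_{L^p(\mathbb S^2)}^2\les\ve^2r^{-5/2+\delta}w^{1/2-\ga}$ for some
$p=p(\delta)>2$ and all $|I|\le2$. Apply $W^{1,p}(\mathbb S^2)\subset L^\infty$ to
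$|D_Z\phi|$, $Z\in\mathbb P$, to get
\[
\sum_\Omega|D_\Omega\phi|^2+w^2|D\phi|^2\les\ve^2r^{-5/2+\delta}w^{1/2-\ga}.
\]
By \eqref{g2} this is the required bound. Theorems \ref{ext} and \ref{main} are proved. \qed

\appendix

\section{Commutators}

These standard identities also appear in \cite{KWY,FWY}. For $Z\in\mathbb P$ put
\[
Q(G,f,Z)=2iG_{\mu Z}D^\mu f+i(\p^\mu Z^\nu)G_{\mu\nu}f+iZ^\nu(\p^\mu G_{\mu\nu})f .
\]
From $[D_\mu,D_\nu]=iF_{\mu\nu}$ we get
\[
D_ZD_\mu f+(\p_\mu Z^\nu)D_\nu f=D_\mu D_Zf+iF_{Z\mu}f .
\]
The left side is the covariant Lie derivative of the $1$-form $Df$. Since $Z$ is Killing,
taking the divergence gives
\begin{equation}\label{A1}
[\Box_A,D_Z]f=Q(F,f,Z).
\end{equation}
Applying $D_X$ to $Q(F,\phi,Y)$, with the Leibniz rule and the same identity, we find
\begin{equation}\label{A2}
\begin{split}
(\Box_A-1)D_XD_Y\phi={}&Q(F,D_Y\phi,X)+Q(F,D_X\phi,Y)+Q(\Lie_XF,\phi,Y)\\
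&+Q(F,\phi,[X,Y])-2F_{X\mu}F^\mu{}_Y\,\phi .
\end{split}
\end{equation}
Here $[X,Y]$ is zero or, up to sign, an element of $\mathbb P$ with $b_{[X,Y]}\le b_X+b_Y$.
In the same way, the form $J[f,g]=\Im(f\,\overline{Dg})$ satisfies
\begin{equation}\label{A3}
\begin{split}
\Lie_ZJ[f,g]&=J[D_Zf,g]+J[f,D_Zg]-\Re(f\bar g)\,\iota_ZF,\\
\Lie_X(\iota_YF)&=\iota_Y\Lie_XF+\iota_{[X,Y]}F .
\end{split}
\end{equation}
Lie derivatives along $\mathbb P$ commute with the exterior derivative and with the
divergence.

\section{The weight in the norm of the data}\label{B}

We prove the two claims of Remark \ref{norm}. If $A=0$ and $\phi$ is real, then \eqref{mkg}
is the free Klein--Gordon equation. For $\Lambda\ge1$ and $p\ge0$, take
\[
\phi_0=\ve\Lambda^{-(3+p)/2}e^{-|x|^2/\Lambda^2},\qquad \phi_1=0 .
\]
If the weight in \eqref{data} is replaced by $(1+r)^{p+2l}$, or by $(1+r)^p$, the resulting
quantity is $O(\ve^2)$ uniformly in $\Lambda$.

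First let $p=\ga$, which gives the printed norm of \cite{FWY}. For a fixed Gaussian
probability measure $\nu$,
\[
\phi(2+T,0)=\ve\Lambda^{-(3+\ga)/2}\int\cos\Big(T\sqrt{1+|\xi|^2/\Lambda^2}\Big)\,d\nu(\xi).
\]
Let $T\in2\pi\mathbb N$ and $\Lambda^2=KT$. The phase differs from $T$ by at most
$|\xi|^2/(2K)$, so for a fixed large $K$ the integral is at least $\frac12$. Hence
$\phi(2+T,0)\gtrsim\ve T^{-(3+\ga)/4}$. As $\ga<2$, this contradicts a uniform bound
$|\phi(t,0)|\les\ve t^{-3/2+\delta}$ for every $\delta\le\frac14$.

Now let $p<\ga+4$. In \eqref{e1} take $I=(\p_t,\p_t)$, $w_1=\Lambda$ and $v_1=2\Lambda$, with
$\Lambda$ large. By conservation of energy, the left side is at least a constant times
\[
\int_{\Lambda-2\le r\le2\Lambda-2}|\Delta\phi_0-\phi_0|^2\,dx\approx\ve^2\Lambda^{-p}.
\]
The right side is $\ve^2\Lambda^{-\ga-4}$. So the exponent in \eqref{data} cannot be lowered.

\end{document}
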